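# Hitting Families of Schedules for Arbitrary Partial Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of schedules for a partial order of events is *$d$-hitting* if it runs every $d$ events in every order that the partial order permits. Such a family exposes all concurrency bugs of depth $d$. Very small families are known for balanced trees. For general orders with $n$ events, the known constructions use about $n^{d-1}$ schedules, and about $n^{d-2}$ when the number of threads is bounded.

We show that every partial order has a $d$-hitting family of size $O(n^{0.633d})$. Some orders need $n^{d/2}$ schedules, up to logarithmic factors, and for $d\le 4$ we match this bound. For a bounded number of threads, for trees and for fork–join programs, we determine the optimal exponent at every depth $d\ge3$: it is $\lfloor d/2\rfloor$, except that it is $1$ for $d=4$. We also characterize the orders that have small families. For every order, the optimal size at depth $d$ is at most a polynomial in the optimal size at depth $3$, times $\log n$. These savings cannot be obtained by a scheduler that discovers the order on the fly.

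## 1 Introduction

A tester is handed $n$ events of a concurrent program, with constraints saying which events must precede which, and has to choose orders in which to run them. Many bugs appear as soon as some $d$ events occur in one particular order, where $d$, the *depth* of the bug, is small. Spending one test on each ordered choice of $d$ events finds all such bugs with at most $n^d$ tests. How many tests are really needed, and which programs need only a few?

**Hitting families of schedules.** Chistikov, Majumdar and Niksic [3] formalized this question. The constraints form a partial order $P$, and a test is a linear extension of $P$, called a *schedule*. A family of schedules is *$d$-hitting* if each feasible ordering of each $d$ events occurs in one of its members. Write $\mathrm{hit}_d(P)$ for the least size of such a family.

They proved that $\mathrm{hit}_d$ is polylogarithmic for balanced trees and $O(n^{d-2})$ for all trees when $d\ge3$. They also named three obstacles to applying these results: real orders need not be trees, real trees are unbalanced, and one would like to construct schedules while the program runs. This paper addresses all three.

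**Constructing hitting families beyond trees.** Our first two results concern the worst case. The table gives the exponent of $n$, ignoring logarithmic factors.

| Depth $d$ | 3 | 4 | 5 | 6 | large $d$ |
|---|---|---|---|---|---|
| All orders, previous upper bound | 2 | 3 | 4 | 5 | $d-1$ |
| All orders, new upper bound | 3/2 | 2 | 17/6 | 103/30 | $<(1-1/e)d$ |
| All orders, new lower bound | 3/2 | 2 | 5/2 | 3 | $d/2$ |
| Bounded width or trees, previous upper bound | 1 | 2 | 3 | 4 | $d-2$ |
| Bounded width or trees, exact value | 1 | 1 | 2 | 3 | $\lfloor d/2\rfloor$ |

Our third result concerns individual orders. For every $P$ and every $d\ge3$,
$$\mathrm{hit}_3(P)\ \le\ \mathrm{hit}_d(P)\ \le\ O\big(\mathrm{hit}_3(P)^{d^2}\log n\big),$$
and an exponent quadratic in $d$ is necessary. The proof shows that a large family can be forced in only two ways. Either $P$ contains a large standard example, or the events concurrent with some single event have no short encoding by sets.

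**Related work.** In the present notion of depth, the PCT scheduler of Burckhardt et al. [2] gives the bound $O(wn^{d-2})$ for $w$ threads. Kulahcioglu Ozkan et al. [13] extended this approach to orders of width $w$ that are revealed online, with the bound $O(w^2n^{d-2})$; see also [15]. We know of no earlier bound that improves on these exponents for the classes in the table.

The number $\mathrm{hit}_2(P)$ is the order dimension [6]. Hiraguchi [12] bounded it by $n/2$ for $n\ge4$, and Section 4 studies the corresponding question at larger depths. Dimension is well understood for random bipartite orders [7, 1] and, recently, for orders of bounded degree [11]. It does not control $\mathrm{hit}_3$: a long chain with one independent event has dimension $2$ but needs $n$ schedules at depth $3$ [3]. For antichains, hitting families are the completely scrambling permutations of Spencer [16] and Füredi [8].

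We borrow several ideas. Delaying chosen events is the mechanism of PCT, and delaying random sets of events adapts an argument of Füredi and Kahn [9]. Our random lower-bound construction uses the absence of large empty bipartite subgraphs, as in [7]. Encoding events by their positions relative to a fixed event comes from the antichain lower bounds in [8, 3].

**Summary.** The results are as follows.

- We determine the worst-case exponent for orders of bounded width and for series-parallel orders, including unbalanced trees (Section 3).
- For arbitrary orders, we determine the exponent for $d\le4$ and reduce it to below $0.633d$ in general (Section 4). For $d\ge5$ a gap remains.
- We determine $\mathrm{hit}_d(P)$ for every $P$, up to a polynomial and a factor $\log n$ (Section 5).

Section 6 shows that on-the-fly schedulers cannot improve on the guarantee of PCT.

## 2 Hitting families and cuts

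We recall the definitions from [3] and then reduce the construction of schedules to the construction of down-closed sets.

**Preliminaries: Partial orders.** Throughout, $d$ is fixed and $P$ has $n\ge d$ events. Constants hidden by $O$ and $\Omega$ depend only on $d$. Logarithms are binary, and $[m]=\{1,\dots,m\}$.

Incomparable events are called *concurrent*. For an event or a set of events $X$, let ${\downarrow}X$ and ${\uparrow}X$ be its downward and upward closures, both including $X$. The *width* of $P$ is the size of its largest antichain. By Dilworth's theorem [4], it equals the least number of chains, or *threads*, that partition $P$.

An order is *series-parallel* if it can be built from single events by taking disjoint unions and by placing one order entirely below another. These orders model fork–join programs and include all rooted trees.

**Admissible tuples and $d$-hitting families.** A schedule *hits* a tuple $(a_1,\dots,a_d)$ if it runs these events in the listed order. Such a schedule exists exactly when the tuple is *admissible*, meaning that $a_j\not\le a_i$ for all $i<j$. A family is *$d$-hitting* if it hits every admissible $d$-tuple. The number $\mathrm{hit}_d(P)$ is nondecreasing in $d\le n$, and it cannot increase when we pass to a suborder.

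To *sort* events by an order-preserving function is to list them by increasing value, breaking ties with a fixed schedule. The result is again a schedule.

**Cuts.** A *cut* is a down-closed subset of $P$. For every set $R$, both ${\downarrow}R$ and $P\setminus{\uparrow}R$ are cuts.

**Definition 1 (separation).** A cut *separates* the ordered pair $(x,y)$ if it contains $x$ and omits $y$. A list of cuts *separates* a tuple $(a_1,\dots,a_d)$ if every pair $(a_i,a_j)$ with $i<j$ is separated by one of the cuts.

**Lemma 2.** *For any $q$ cuts there is a family of at most $c(q)=(2^q)!$ schedules that hits every tuple, of any length, separated by these cuts.*

*Proof.* Let the cuts be $C_1,\dots,C_q$, and give $x$ the code $\{s:x\notin C_s\}\subseteq[q]$. This map preserves order. For each linear extension of the inclusion order on subsets of $[q]$, sort the events by their codes.

If a tuple is separated, then for $i<j$ the code of $a_j$ is not contained in the code of $a_i$. The codes therefore form an admissible tuple, which one of the linear extensions hits. ∎

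**Lemma 3.** *If a random schedule hits each admissible $d$-tuple with probability at least $p$, then $\mathrm{hit}_d(P)=O(p^{-1}\log n)$. The same bound holds if a random list of $O(1)$ cuts separates each admissible $d$-tuple with probability at least $p$.*

*Proof.* After $t$ independent samples, the expected number of missed tuples is at most $n^de^{-pt}$. This is below $1$ when $t>p^{-1}d\ln n$. In the second case, apply Lemma 2 to each sampled list. ∎

**Example 4 (delaying events).** The cuts $P\setminus{\uparrow}a_j$, for $2\le j\le d$, separate any admissible tuple. Enumerating $a_2,\dots,a_d$ gives the baseline bound $O(n^{d-1})$.

**Example 5 (standard example).** A *standard example of size $r$* consists of concurrent pairs $(x_1,y_1),\dots,(x_r,y_r)$ with $y_s<x_t$ whenever $s\ne t$. A cut separates at most one of these pairs, and a schedule hits at most one of them. Thus $\mathrm{hit}_2(P)\ge r$ if $P$ contains such an example.

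## 3 Hitting families of schedules for threads and trees

### 3.1 Definitions and overview

Put $\gamma_4=1$, and put $\gamma_d=\lfloor d/2\rfloor$ for $d\ne4$.

**Theorem 6.** *Let $d\ge3$.*

1. *Every order of width $w$ has $\mathrm{hit}_d(P)=O(w^{d-1}n^{\gamma_d})$.*
2. *Every series-parallel order has $\mathrm{hit}_d(P)=O(n^{\gamma_d}\log^{d-1}n)$.*
3. *For every large $n$, some tree of width $2$ with $n$ events has $\mathrm{hit}_d(P)=\Omega(n^{\gamma_d})$.*

Both upper bounds follow from one property, a version of Dushnik's suitable sets [5].

**Definition 7 (suitable clocks).** A *clock* is an order-preserving map $P\to\{0,\dots,n\}$. A set of clocks is *suitable* if, for each admissible tuple $(a_1,\dots,a_j)$ with $2\le j\le d$, some clock in the set is larger at $a_j$ than at each of $a_1,\dots,a_{j-1}$.

**Claim 8.** An order of width $w$ has a suitable set of $w$ clocks. A series-parallel order has a suitable set of $O(\log n)$ clocks.

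*Proof.* For each thread $T$ in a partition into $w$ threads, take the vector-clock coordinate $x\mapsto|T\cap{\downarrow}x|$. The clock of the thread containing $a_j$ has the required property.

For a series-parallel order, fix a binary decomposition tree. At each parallel node, toss an independent fair coin to decide which side runs entirely before the other. Use position in the resulting schedule as a clock.

For $i<j$, the lowest common ancestor of $a_i$ and $a_j$ in the decomposition is either a series node, which puts $a_i$ first, or a parallel node. So $a_j$ comes last if at most $d-1$ specified coins favour its side, an event of probability at least $2^{1-d}$. By the union bound, $O(\log n)$ independent clocks suffice. ∎

### 3.2 Warm-up: $d$-hitting families of size $O(n^{\lfloor d/2\rfloor})$

Parts 1 and 2 of Theorem 6 follow from Claim 8 and the next lemma.

**Lemma 9.** *If $P$ has a suitable set of $w$ clocks and $d\ge3$, then $\mathrm{hit}_d(P)=O(w^{d-1}n^{\gamma_d})$.*

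*Proof.* The case $d=4$ is proved in Appendix A. Here we prove the bound with exponent $\lfloor d/2\rfloor$.

Fix an admissible tuple. For each $j\ge2$, choose a clock $v_j$ that is larger at $a_j$ than at all earlier entries. Choose an index $\pi(j)<j$ that maximizes $v_j(a_{\pi(j)})$. Each of the two cuts
$$\{x:v_j(x)<v_j(a_j)\},\qquad \{x:v_j(x)\le v_j(a_{\pi(j)})\}$$
contains $a_1,\dots,a_{j-1}$ and omits $a_j$. Given the clock, we can therefore produce such a cut from *either* of the events $a_j$ and $a_{\pi(j)}$.

The edges $\{\pi(j),j\}$ form a tree on $[d]$. The smaller class $F$ of its bipartition has at most $\lfloor d/2\rfloor$ elements and meets every edge. Hence a separating list of cuts is determined by $\pi$, the set $F$, the $d-1$ clocks, and the events $a_i$ with $i\in F$. There are $O(w^{d-1}n^{\lfloor d/2\rfloor})$ choices for these data. Apply Lemma 2 to each choice. ∎

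### 3.3 Two threads: a matching lower bound

We prove part 3 of Theorem 6. First let $d=2r\ge6$. Take two independent threads above a common root. The first contains consecutive segments $S_1,S_3,\dots$, and the second contains consecutive segments $S_2,S_4,\dots$. There are $r$ segments in total, each of length $m=\lfloor(n-1)/r\rfloor$.

In each $S_i$, choose two consecutive events $x_i<y_i$. Each of the $(m-1)^r$ choices gives an admissible tuple
$$(x_1,\ x_2,\ y_1,\ x_3,\ y_2,\ \dots,\ x_r,\ y_{r-1},\ y_r).$$

A schedule hits at most one of these tuples. Indeed, an event of one thread can lie between at most one consecutive pair of the other thread.

- The last event of $S_1$ must run between $x_2$ and $y_2$, which determines that pair.
- The event $x_2$ must run between $x_1$ and $y_1$, which determines the first pair.
- For $2\le i<r$, the event $y_i$ must run between $x_{i+1}$ and $y_{i+1}$, which determines the remaining pairs.

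Thus $\mathrm{hit}_{2r}(P)\ge(m-1)^r$. Monotonicity in $d$ covers odd $d\ge7$.

For smaller depths take $r=3$. The same argument applies to the $(m-1)^2$ tuples $(x_1,x_2,y_1,x_3,y_2)$ with $x_3$ fixed, and to the $m-1$ tuples $(x_1,x_2,y_1)$ with $x_2$ fixed. These give the bounds for $d=5$ and for $d=3,4$. ∎

## 4 $d$-hitting families of size $O(n^{0.633d})$

We now make no assumption on $P$. Define
$$s_d=\min_{1\le u<d}\Big(d-u\sum_{m=u}^{d-1}\frac1m\Big).$$
Thus $s_2=1$, $s_3=3/2$ and $s_5=17/6$. In general $s_d=(1-p_d)d$, where $p_d$ is the optimal success probability in the secretary problem with $d$ candidates. It is classical that $p_d>1/e$ [10], so $s_d<(1-1/e)d$.

**Theorem 10.** *Let $d\ge2$.*

1. *Every order has $\mathrm{hit}_d(P)=O(n^{s_d}\log^2n)$.*
2. *Every order has $\mathrm{hit}_4(P)=O(n^2\log^2n)$.*
3. *For every large $n$, some order with $n$ events has $\mathrm{hit}_d(P)=\Omega(n^{d/2}/\log^2n)$.*

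In particular, the worst-case size is $n^{d/2}$ up to logarithmic factors for $d=2,3,4$. We prove the upper bounds here and the lower bound in Appendix B.2.

For an admissible tuple, consider the part of the past of $a_j$ that no earlier entry requires:
$$K_j={\downarrow}a_j\setminus{\downarrow}\{a_1,\dots,a_{j-1}\},\qquad |K_j|=n^{\kappa_j}.$$
Since $a_j\in K_j$, we have $0\le\kappa_j\le1$. Delaying any event of $K_j$ puts $a_j$ after all earlier entries.

A large $K_j$ is easy to hit at random, but it is hard to avoid when we delay later entries. We therefore guess the entries with large $K_j$ exactly and treat the others by random delays.

**Lemma 11.** *There is a random list of $d$ cuts with the following property. Fix an admissible tuple, a set $F\subseteq[d]$, and $\tau\in[0,1]$ such that $\kappa_j\le\tau$ for all $j\notin F$. Then the list separates the tuple with probability $\Omega(n^{-E}/\log n)$, where*
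$$E=|F|+\sum_{j\notin F}(\tau-\kappa_j).$$

*Proof.* Choose uniformly a set $F'\subseteq[d]$, a power of two $\theta\in[1,2n)$, and an event $b_j$ for each $j\in F'$. For $j\in F'$, let $R_j=\{b_j\}$. For $j\notin F'$, form $R_j$ by including each event of
$$G_j=P\setminus{\downarrow}\{b_i:i\in F',\ i<j\}$$
independently with probability $1/(2d\theta)$. Output the cuts $C_j=P\setminus{\uparrow}R_j$.

With probability $\Omega(n^{-|F|}/\log n)$ we have $F'=F$, all $b_j=a_j$, and $n^\tau\le\theta<2n^\tau$. Condition on this event.

Call $j$ *successful* if $R_j$ meets $K_j$ and avoids ${\downarrow}\{a_1,\dots,a_{j-1}\}$. In that case $C_j$ omits $a_j$ and contains all earlier entries. Every $j\in F$ is successful.

Let $j\notin F$. We have $K_j\subseteq G_j$ and $|K_j|\le\theta$, so $R_j$ meets $K_j$ with probability at least $|K_j|/(4d\theta)$. The events of $G_j$ that must be avoided lie in the sets $K_i$ with $i<j$ and $i\notin F$. There are at most $d\theta$ of them, and none lies in $K_j$. They are therefore avoided, independently, with probability at least $1/2$.

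Thus $j$ is successful with probability $\Omega(n^{\kappa_j-\tau})$. The sets $R_j$ are conditionally independent, and multiplying these bounds proves the lemma. ∎

**Choosing the threshold.** The distribution in Lemma 11 does not depend on $F$ or $\tau$, so we may optimize them separately for each tuple. A short calculation shows where $1-1/e$ comes from.

Let $\tau$ be the minimum of $1$ and an exponential random variable of mean $1$, and put $F=\{j:\kappa_j>\tau\}$. The expected contribution of $j$ to $E$ is
$$\Pr[\tau<\kappa_j]+\mathbb E\max(\tau-\kappa_j,0)=(1-e^{-\kappa_j})+(e^{-\kappa_j}-e^{-1})=1-\frac1e.$$
Hence some choice gives $E\le(1-1/e)d$. Appendix B.1 sharpens this to $E\le s_d$. Lemma 3 then gives part 1 of Theorem 10.

**Depth four.** For part 2 we use futures as well as pasts. Put
$$K={\downarrow}a_3\setminus{\downarrow}\{a_1,a_2\},\qquad L={\uparrow}a_2\setminus{\uparrow}\{a_3,a_4\}.$$
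Both sets are nonempty. Reversing both the order and the tuple interchanges $K$ and $L$. By running the construction on $P$ and on its reverse, we may assume $|K|\ge|L|$.

Choose two events $b,z$ and a power of two $\theta\in[1,2n)$, all uniformly and independently. Let $Q=P\setminus{\uparrow}\{b,z\}$, and form $R$ by including each event of $Q$ independently with probability $1/(2\theta)$. Output the three cuts
$$P\setminus{\uparrow}b,\qquad P\setminus{\uparrow}z,\qquad {\downarrow}R.$$

With probability $\Omega(|K|/(n^2\log n))$ we have $b=a_4$, $z\in K$, and $|L|\le\theta<2|L|$. The first two cuts then separate every required pair except possibly $(a_1,a_2)$.

Since $z\le a_3$, we have $Q\cap{\uparrow}a_2\subseteq L$. Also $a_1\in Q\setminus{\uparrow}a_2$. So with probability at least $1/(4\theta)$, the set $R$ contains $a_1$ and avoids ${\uparrow}a_2$. In that case ${\downarrow}R$ separates the remaining pair.

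The total success probability is
$$\Omega\left(\frac{|K|}{|L|\,n^2\log n}\right)=\Omega\left(\frac1{n^2\log n}\right),$$
and Lemma 3 proves part 2. ∎

## 5 $d$-hitting families of size $O(\mathrm{hit}_3(P)^{d^2}\log n)$

We turn from the worst case to individual orders.

The *$2$-dimension* $\dim_2(Q)$ of an order $Q$ is the least $m$ such that $Q$ embeds into the subsets of $[m]$, ordered by inclusion [17]. Equivalently, it is the least number of cuts that together separate all pairs $(x,y)$ with $y\not\le x$. Let $\mathrm{Con}(x)$ be the suborder of events concurrent with $x$.

**Definition 12 (local complexity).** Let $\mathrm{loc}(P)$ be the least integer $k\ge1$ such that:

- $P$ contains no standard example of size greater than $k$; and
- $\dim_2(\mathrm{Con}(x))\le k$ for every event $x$.

**Theorem 13.** *For every order $P$ and every $d\ge3$,*
$$\mathrm{loc}(P)\le\mathrm{hit}_3(P)\le\mathrm{hit}_d(P)=O\big(\mathrm{loc}(P)^{d^2}\log n\big).$$

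Appendix C.1 shows that the exponent must grow quadratically with $d$, and that the factor $\log n$ cannot be dropped.

**Corollary 14.** *For any class of partial orders, the following are equivalent:*

1. *$\mathrm{hit}_3$ is polylogarithmic in the number of events;*
2. *$\mathrm{hit}_d$ is polylogarithmic for every fixed $d\ge3$;*
3. *$\mathrm{loc}$ is polylogarithmic.*

**Lower bound.** Example 5 bounds the size of every standard example by $\mathrm{hit}_3(P)$. Now fix $x$ and a $3$-hitting family. Each schedule in the family defines a cut of $\mathrm{Con}(x)$, consisting of the events run before $x$.

If $y,z\in\mathrm{Con}(x)$ and $z\not\le y$, then $(y,x,z)$ is admissible. One of these cuts therefore separates $(y,z)$. Hence $\dim_2(\mathrm{Con}(x))\le\mathrm{hit}_3(P)$.

**Upper bound.** Write $k=\mathrm{loc}(P)$. The *level* $\ell(x)$ is the number of events in a longest chain ending at $x$. The proof has three steps: concurrent events have nearby levels, a window of levels has small $2$-dimension, and a tuple needs only a few of the window's cuts.

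**Lemma 15.** *If $x$ and $y$ are concurrent, then $|\ell(x)-\ell(y)|\le k$.*

*Proof.* Suppose $\ell(y)\ge\ell(x)$. Take a chain ending at $y$ with one event on each level from $\ell(x)$ to $\ell(y)$. No event of this chain is above or equal to $x$, since $x\not\le y$. None is below $x$, because of its level. The chain thus lies in $\mathrm{Con}(x)$. A chain of subsets of $[k]$ has at most $k+1$ members. ∎

**Lemma 16.** *If $Q$ is the union of at most $W$ consecutive levels, then $\dim_2(Q)\le13Wk^3$.*

*Proof.* We construct cuts of $P$ and restrict them to $Q$. At most $W$ cuts between levels separate all pairs $(x,y)$ in $Q$ with $\ell(x)<\ell(y)$.

Every other pair with $y\not\le x$ is concurrent. By Lemma 15, its levels $i=\ell(x)$ and $j=\ell(y)$ satisfy $0\le i-j\le k$. There are at most $W(k+1)$ such pairs of levels.

Fix $i$ and $j$. Choose an inclusion-maximal standard example $(x_s,y_s)_{s\le r}$ with all $x_s$ on level $i$ and all $y_s$ on level $j$. Then $r\le k$. Call its at most $2k$ events *pivots*.

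Let $(x,y)$ be any concurrent pair on levels $i$ and $j$. By maximality, there is an $s$ with $y\not<x_s$ or $y_s\not<x$. Put $p=x_s$ in the first case and $p=y_s$ in the second.

In the first case, $x$ is on the level of $p$, while $y$ is neither strictly below $p$ nor on a higher level. In the second case, $y$ is on the level of $p$, while $x$ is neither strictly above $p$ nor on a lower level. In both cases,
$$x,y\in\mathrm{Con}(p)\cup\{p\}.$$

For each pivot $p$, take the cuts ${\downarrow}p$ and $P\setminus{\uparrow}p$. These separate $(x,y)$ if $x=p$ or $y=p$, respectively. Also take the downward closures in $P$ of at most $k$ cuts witnessing $\dim_2(\mathrm{Con}(p))\le k$. Each closure meets $\mathrm{Con}(p)$ in the original cut, so these cover the remaining case.

The total number of cuts is at most $W+W(k+1)\cdot2k(k+2)\le13Wk^3$. ∎

**Lemma 17.** *If a list of cuts separates a tuple of length $t$, then some sublist of at most $\lfloor t^2/4\rfloor$ cuts separates it.*

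*Proof.* Take a minimal separating sublist. For each of its cuts, choose indices $i<j$ such that no other cut in the sublist separates $(a_i,a_j)$. These pairs are distinct edges of a graph on $[t]$.

Suppose $i<j<l$ span a triangle. The cut assigned to $\{i,l\}$ contains $a_i$ and omits $a_l$. If it contains $a_j$, it also separates $(a_j,a_l)$. Otherwise it also separates $(a_i,a_j)$. Both alternatives contradict the choice of edges.

The graph is therefore triangle-free. By Mantel's theorem [14], it has at most $\lfloor t^2/4\rfloor$ edges. ∎

*Proof of Theorem 13, upper bound.* Put $W=2dk$, $M=13Wk^3$ and $q=\lfloor d^2/4\rfloor$. Choose an offset $o\in\{0,\dots,W-1\}$ uniformly, and divide $P$ into *windows* according to the value of $\lfloor(\ell(x)+o)/W\rfloor$.

For each window, Lemma 16 gives a list of $M$ cuts, padded with repetitions if necessary. Independently in each window, draw $q$ cuts uniformly from this list, and then draw one of the at most $c(q)$ schedules supplied by Lemma 2. Concatenate these schedules in increasing order of level.

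Fix an admissible tuple. Suppose that $i<j$ but $a_j$ lies in an earlier window than $a_i$. Then these events are concurrent, so $\ell(a_j)<\ell(a_i)\le\ell(a_j)+k$. In particular, levels $\ell(a_j)$ and $\ell(a_j)+k$ lie in different windows. For each $j$ this has probability $k/W$.

With probability at least $1-dk/W=1/2$, no such inversion occurs. The tuple then splits into consecutive segments in successive windows, with lengths $d_1+\dots+d_m=d$.

By Lemma 17, segment $s$ is separated by at most $d_s^2/4$ cuts from its window's list. The window's schedule therefore hits that segment with probability at least $M^{-d_s^2/4}/c(q)$. Since $\sum_s d_s^2\le d^2$, the whole tuple is hit with probability at least
$$\tfrac12\,c(q)^{-d}M^{-d^2/4}=\Omega(k^{-d^2}).$$
Lemma 3 completes the proof. ∎

When the whole order has a short encoding, we can simply enumerate the sublists in Lemma 17 and apply Lemma 2.

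**Corollary 18.** *Every order has $\mathrm{hit}_d(P)=O(\dim_2(P)^{\lfloor d^2/4\rfloor})$. In particular, a series-parallel order whose longest chain has $h$ events satisfies $\mathrm{hit}_d(P)=O((h\log n)^{\lfloor d^2/4\rfloor})$.*

The estimate $\dim_2(P)=O(h\log n)$ needed for the second statement is in Appendix C.2. The polylogarithmic bounds of [3] thus extend, with a larger exponent, to all fork–join programs of polylogarithmic height.

## 6 From hitting families to systematic testing

**The order has to be recorded first.** Our constructions inspect $P$ before producing a schedule. For a static order, one recorded execution provides this information. We now show that it is needed.

An *on-the-fly scheduler* sees only the executed events, the currently enabled events, and the relations among them. It may use randomness, and it may know $n$ and the number of threads.

**Proposition 19.** *Let $w\ge d-1$, $N\ge1$ and $n=wN+1$. For every on-the-fly scheduler there is an order with $n$ events and width at most $w+1$ in which some admissible $d$-tuple is hit with probability $O(1/(wn^{d-2}))$.*

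*Proof.* Start with $w$ independent threads of length $N$. Call a cut *critical* if it leaves exactly $d-1$ threads unfinished. There are $\binom{w}{d-1}N^{d-1}$ critical cuts.

For each critical cut $C$, form $P_C$ by adding an event $\dagger$ above exactly the events of $C$. Consider the tuple consisting of $\dagger$ followed by the next event of each unfinished thread. It is admissible. To hit it, the scheduler must have executed exactly $C$ at the moment when $\dagger$ becomes enabled.

Fix the scheduler's random bits. Until $\dagger$ becomes enabled, the scheduler follows a single run on the original threads, independent of $C$. This run visits at most $(d-1)N$ critical cuts, since at most that many events remain after the first visit.

Averaging over $C$ and over the random bits, some $C$ has success probability at most
$$\frac{(d-1)N}{\binom{w}{d-1}N^{d-1}}=O\left(\frac1{wn^{d-2}}\right).\qquad∎$$

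This matches the guarantee of PCT. For bounded $w\ge d-1$ and $d\ge4$, Theorem 6 therefore gives a polynomial advantage over every on-the-fly scheduler.

For $N=1$ the advantage is exponential. An on-the-fly scheduler needs $\Omega(n^{d-1})$ independent runs in expectation. On the other hand, $P_C$ has $2$-dimension $O(\log n)$: use $O(\log n)$ subsets of the original antichain, the whole antichain, and ${\downarrow}\dagger$. By Corollary 18, polylogarithmically many schedules suffice once the order is known.

**Events need not be static.** As in [3], our guarantees assume that reordering does not change the events or their dependencies. They do not cover programs in which it does. We have also made no attempt to optimize the constants depending on $d$.

## 7 Conclusions

We have determined the worst-case exponent of $d$-hitting families for bounded width and for series-parallel orders, and for arbitrary orders up to depth $4$. We have also shown that depth $3$ decides which classes of orders have polylogarithmic families at every fixed depth.

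The main remaining question is the worst-case exponent for arbitrary orders when $d\ge5$. Our results place it between $d/2$ and $s_d<(1-1/e)d$, and we do not claim that either bound is tight.

## A Threads and trees: Lemma 9 for $d=4$

Fix an admissible tuple $(a_1,a_2,a_3,a_4)$. Choose suitable clocks $\zeta,\xi,\eta$ for $a_2,a_3,a_4$, respectively, and write $\xi_i=\xi(a_i)$, and similarly for the other two clocks. Then
$$\zeta_2>\zeta_1,\qquad \xi_3>\max(\xi_1,\xi_2),\qquad \eta_4>\max(\eta_1,\eta_2,\eta_3).$$
There are at most $w^3$ choices of clocks. We show that $O(n)$ schedules suffice for each choice. The following cases are exhaustive.

*Case 1: $\xi_1<\xi_2$.* Run the cut $\{x:\eta(x)<\eta_4\}$ first, sorted by $\xi$, and then the remaining events. This hits the tuple and depends only on $\eta_4$.

*Case 2: $\eta_1<\eta_2$.* Sort by
$$f(x)=\max\big(\xi(x)-\xi_3+\tfrac12,\ \eta(x)-\eta_2\big).$$
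We have $f(a_1)<0=f(a_2)$, and
$$0<f(a_3)=\max(\tfrac12,\eta_3-\eta_2)<\eta_4-\eta_2\le f(a_4).$$
The schedule therefore hits the tuple. Adding a constant to $f$ does not change the schedule, so it depends only on $\xi_3-\eta_2$, which has $O(n)$ possible values.

*Case 3: $\xi_1\ge\xi_2$ and $\eta_1\ge\eta_2$.* The cut $\{x:\xi(x)\le\xi_1,\ \eta(x)\le\eta_1\}$ contains $a_1,a_2$ and omits $a_3,a_4$. Run this cut sorted by $\zeta$, and then its complement sorted by $\eta$. This hits the tuple and depends only on $a_1$. ∎

## B Arbitrary orders

### B.1 Calculation of the exponent

List the numbers $\kappa_j$ in decreasing order as $\lambda_1\ge\dots\ge\lambda_d$, and put $g_i=\lambda_i-\lambda_{i+1}$. Then $g_i\ge0$ and $\sum_i g_i\le1$.

For $0\le t<d$, let $F$ consist of the indices of the $t$ largest numbers, and put $\tau=\lambda_{t+1}$. The exponent in Lemma 11 becomes
$$E_t=t+\sum_{i=t+1}^{d-1}(d-i)g_i.$$

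Fix $1\le u<d$. Choose $t\in\{0,\dots,d-u-1\}$ at random so that
$$\Pr[t<i]=\frac{u}{d-i}\qquad(1\le i\le d-u).$$
Then $(d-i)\Pr[t<i]\le u$ for every $1\le i<d$, and
$$\mathbb E\,t=\sum_{i=1}^{d-u}\Big(1-\frac u{d-i}\Big)=d-u-u\sum_{m=u}^{d-1}\frac1m.$$
Consequently $\mathbb E\,E_t\le d-u\sum_{m=u}^{d-1}1/m$. Minimizing over $u$ shows that $E_t\le s_d$ for some $t$. ∎

### B.2 Proof of Theorem 10, part 3

**Depth three.** Take disjoint sets $X,Y,Z$, each of size $N$, with $N$ large. For $x\in X$, $y\in Y$ and $z\in Z$, generate relations independently as follows:

- each relation $y<x$ and each relation $z<y$ with probability $p=1/(2\sqrt N)$;
- each relation $z<x$ with probability $1/2$.

Take the transitive closure.

A triple $(x,y,z)$ is admissible unless one of its three relations was generated or $z<y'<x$ for some $y'\in Y$. It is therefore admissible with probability at least
$$1-2p-\tfrac12-Np^2\ge\tfrac15.$$
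Since there are $N^3$ triples in total, with probability at least $1/10$ there are at least $N^3/10$ admissible ones.

Consider two layers whose relations are generated with probability $\rho$, and put $b=\lceil3\ln N/\rho\rceil$. The probability that some $b$ events of one layer and some $b$ events of the other have no generated relation between them is at most
$$N^{2b}e^{-\rho b^2}\le N^{-b}=o(1).$$
We can thus fix an outcome with at least $N^3/10$ admissible triples and with no such pair of sets for any two layers. Write $t=\lceil6\ln N\rceil$ for the value of $b$ between $X$ and $Z$, and $s=\lceil6\sqrt N\ln N\rceil$ for its value between adjacent layers.

Fix a schedule. If it runs $x$ before $z$, then $x$ is among the first $t$ events of $X$, or $z$ is among the last $t$ events of $Z$. Otherwise all of the former would precede all of the latter, and there could be no relation between these two sets.

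For the same reason, the schedule hits at most $2sN$ pairs $(x,y)$ and at most $2sN$ pairs $(y,z)$. It therefore hits at most $4stN$ triples $(x,y,z)$. This is a fraction $O(N^{-3/2}\log^2N)$ of the admissible ones.

**General depth.** If $d$ is even, take the disjoint union of $d/2$ standard examples of size $N$. If $d$ is odd, take the order just constructed together with $(d-3)/2$ standard examples.

Form a $d$-tuple by concatenating one distinguished pair from each standard example and, for odd $d$, one admissible triple from $X\times Y\times Z$. All these tuples are admissible.

A schedule can hit such a tuple only by hitting each of its parts. By Example 5 and the preceding estimate, it hits at most a fraction $O(N^{-d/2}\log^2N)$ of them. Take $N=\lfloor n/d\rfloor$, so that the order has $dN\le n$ events, and pad it with isolated events. ∎

## C Individual orders

### C.1 Sharpness of Theorem 13

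**The exponent is quadratic.** Let $r=\lfloor(d-1)/2\rfloor$, and let $K$ be large. Take an isolated event $\dagger$, top events $A(i,u)$, and bottom events $B(j,v)$, where $i,j\in[r]$ and $u,v\in[K]^r$. Define
$$B(j,v)<A(i,u)\quad\Longleftrightarrow\quad u_j\ne v_i.$$

For a matrix $M\in[K]^{r\times r}$, let $a_i$ be the top event given by row $i$, and let $b_j$ be the bottom event given by column $j$. The tuple $(a_1,\dots,a_r,\dagger,b_1,\dots,b_r)$ is an antichain and hence admissible.

If another matrix $M'$ differs from $M$ at $(i,j)$, then $b'_j<a_i$. A schedule hitting both tuples would run $a_i$ before $\dagger$ and $\dagger$ before $b'_j$, which is impossible. Thus $\mathrm{hit}_d(P)\ge K^{r^2}$.

On the other hand, the $r^2K$ cuts ${\downarrow}\{A(i,u):u_j=c\}$, for $i,j\in[r]$ and $c\in[K]$, separate all concurrent pairs of a top event and a bottom event, in that order. The cut $P\setminus\{\dagger\}$ and the cut of all non-top events handle the other pairs between layers, where we count $\dagger$ in the bottom layer. Pairs within a layer are separated by $O(\log K)$ further cuts, using the bits of a binary numbering and their complements.

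Hence $\dim_2(P)=O(K)$. It follows that $\mathrm{loc}(P)=O(K)$ and, by Corollary 18, that $\mathrm{hit}_3(P)=O(K^2)$. Since $\log n=O(\log K)$, the exponent of $\mathrm{loc}(P)$ in Theorem 13 must be at least $r^2$. Any exponent of $\mathrm{hit}_3(P)$ in the same bound must be at least $r^2/2$.

**The logarithm is needed.** Place $n/2$ two-event antichains in series. An admissible triple contains at most one concurrent pair, so two schedules form a $3$-hitting family.

Now take a $4$-hitting family, and fix an orientation of each antichain. For each antichain, record the set of schedules that reverse it. These sets must be distinct, since some schedule must reverse one of any two antichains but not the other. Thus $\mathrm{hit}_4(P)\ge\log(n/2)$.

### C.2 Encoding series-parallel orders

If $P_1$ is placed below $P_2$, then the resulting order has $2$-dimension at most $\dim_2(P_1)+\dim_2(P_2)+1$. To see this, use the cuts of $P_1$, the unions of $P_1$ with the cuts of $P_2$, and $P_1$ itself.

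A disjoint union of at most $n$ orders has $2$-dimension at most the largest $2$-dimension of a part plus $2\lceil\log n\rceil$. Here we take unions of corresponding cuts of the parts, and distinguish the parts by the bits of their indices and the complements of those bits.

Put $b=2\lceil\log n\rceil+1$. These two estimates give, by induction, the following bounds for a series-parallel order with at most $n$ events whose longest chain has $h$ events:

- $(2h-2)b+1$ if it is a single event or a series composition;
- $(2h-1)b$ in general.

Indeed, heights add under series composition, and every series-parallel order is a disjoint union of orders of the first kind. Hence $\dim_2(P)=O(h\log n)$. ∎
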